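\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Self-correcting disordered superlattices with optimal dc conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum-well superlattices designed to have an extended state at a resonant energy, such as random dimer superlattices, and ask how well they can conduct when every layer is grown with a thickness error of fixed size. If the design is followed as prescribed, independent errors make the finite-temperature dc conductance of $N$ periods exponentially small in $N$, whatever the design. We prove that this loss can be avoided by small corrections computed from the thicknesses of the layers already grown. An explicit rule keeps the transmission coefficient above a constant in an energy window of width $c/\ln N$. It does so for all $N$ and for every sequence of errors below a threshold that does not depend on $N$. The window is wider than the $N^{-1/2}$ window of a flawless random dimer superlattice, and the conductance is at least $c/\ln N$. We also prove that, for independent errors, no growth rule gives a mean conductance above $C/\ln N$. The logarithmic law is therefore optimal.
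\end{abstract}

\maketitle

\section{Introduction}

Spatial correlations are known to produce extended states in one-dimensional disordered systems, the basic example being the random dimer model \cite{DWP}. Diez, S\'anchez and Dom\'{\i}nguez-Adame \cite{DSD} carried this idea over to realistic semiconductor superlattices (SLs). They showed that a pair of equal quantum wells is transparent at a resonant energy $E_r$, and found numerically that SLs containing such pairs at random have a strongly enhanced dc conductance, even with rough interfaces. Delocalization in these structures was later observed \cite{Bellani}.

Two facts limit the effect. First, the Lyapunov exponent generically grows quadratically away from $E_r$, so that a flawless sample of $N$ periods transmits only in a window of width about $N^{-1/2}$ \cite{DWP,JSS}. Second, thickness fluctuations of relative size $W$ give a Lyapunov exponent proportional to $W^2$ at $E_r$ itself \cite{DSD}, and the enhancement is lost for $N\gg W^{-2}$. Long-range correlations remove the first limitation to second order in the disorder \cite{IK}. As we shall see, no choice of thicknesses made in advance removes the second.

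The thicknesses need not be chosen in advance, however. Monitoring during deposition is used to compensate errors in optical coatings \cite{Macleod,Tikh}. Closest to our problem, Narayan, Mathur and Montgomery \cite{NMM} placed each new scatterer of a random chain in a range fixed by the scattering matrix of the preceding ones, and obtained a finite transmission at one energy. Their simulations show localization at the other energies and a resonance that narrows with length. Conductance at finite temperature depends on the width of the resonance, and we know of no earlier determination of the width that feedback can sustain.

In this paper we show that this width is of order $1/\ln N$. Our rule is a nonlinear version of the noise shaping used in sigma-delta quantization, where filters of increasing order give exponential accuracy \cite{Gunturk,DGK}. The matching upper bound is an analogue of Bode's integral constraint on linear feedback \cite{Bode}. Its proof builds on Kotani's use of analyticity in the energy \cite{Kotani} and on Ledrappier's comparison of entropy with the Lyapunov exponent \cite{Ledrappier}.

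Section II defines the model, states the results and analyzes a single block of layers. In Sec.~III we construct the growth rule, prove that the resulting conductance is optimal, and compare it with that of uncorrected SLs. Section IV discusses the scope of the results.

\section{Model and theory}

\subsection{Electronic structure of rough SLs}

We use the one-band model of Ref.~\cite{DSD}, in units with $\hbar^2=2$. Wells of material A alternate with barriers of material B and height $V>0$. The envelope function $F$ and $P=F'/m^*$ are continuous and obey $(F,P)'=X(F,P)$, with
\begin{equation}
X_A=\begin{pmatrix}0&m_A\\-E&0\end{pmatrix},\qquad
X_B=\begin{pmatrix}0&m_B\\V-E&0\end{pmatrix}.
\end{equation}
Energies lie in a closed interval $J\subset(0,V)$, for instance one containing a miniband. There $X_A$ has eigenvalues $\pm i\gamma$ and $X_B$ has eigenvalues $\pm\eta$, where $\gamma^2=m_AE$ and $\eta^2=m_B(V-E)$.

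The $j$th cell is a well of thickness $d_j$ followed by a barrier of thickness $b_j$. All thicknesses lie in a fixed interval $[\ell,\ell']$ with $\ell>0$. The transfer matrix of $N$ cells is
\begin{equation}
T_N(E)=e^{b_NX_B}e^{d_NX_A}\cdots e^{b_1X_B}e^{d_1X_A}.
\end{equation}
With leads of material A, the transmission coefficient is $\tau_N=4/(2+{\rm Tr}\,\hat T^{\dagger}\hat T)$, where $\hat T$ is $T_N$ in the variables $(\nu^{1/2}F,\nu^{-1/2}P)$ and $\nu=\gamma/m_A$. Hence
\begin{equation}
c\,\|T_N(E)\|^{-2}\le\tau_N(E)\le C\,\|T_N(E)\|^{-2},\qquad E\in J.
\label{tau}
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line and depend neither on $N$ nor on the realization. As in Ref.~\cite{DSD}, the dc conductance is given by the Engquist--Anderson formula \cite{EA},
\begin{equation}
\kappa_N=\frac{\int_J(-f')\,\tau_N\,dE}{\int_J(-f')\,(1-\tau_N)\,dE},
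\label{kappa}
\end{equation}
where $f$ is the Fermi function. We fix the chemical potential and a nonzero temperature, so that $c\le-f'\le C$ on $J$.

It is convenient to write transfer matrices in the variables $(F-iP,F+iP)/\sqrt2$. Norms are unchanged, and for real $E$ the matrices then belong to $SU(1,1)$. We put $M\cdot z=(M_{11}z+M_{12})/(M_{21}z+M_{22})$. An element of $SU(1,1)$ acts in this way as an isometry of the unit disc with the hyperbolic metric $|dz|/(1-|z|^2)$, and
\begin{equation}
\|M\|^2=\frac{1+|M\cdot0|}{1-|M\cdot0|}.
\label{norm}
\end{equation}

\subsection{Designs and growth rules}

A {\em design} is a sequence of nominal thicknesses in a closed subinterval of $(\ell,\ell')$. We call it {\em resonant} at an interior point $E_r$ of $J$ if its transfer matrices satisfy $\|T^0_j(E_r)\|\le K$ for all $j$.

A periodic SL is resonant at every energy inside a miniband. The dimer SLs of Ref.~\cite{DSD} are also resonant. They have wells of thickness $a$ and pairs of wells of thickness $a'$. At $E_r$ the matrix of an $a'$ cell has zero trace, so each pair contributes $-I$. The matrix of an $a$ cell has bounded powers when $E_r$ is inside the miniband of the $a$ lattice. Thus one constant $K$ serves for every arrangement and concentration of the dimers.

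The actual thickness of a layer is
\[
\mbox{nominal thickness}+\mbox{correction}+\mbox{error}.
\]
A {\em growth rule} computes the correction of each layer from the design and the actual thicknesses of the earlier layers. It has no knowledge of the error in the current layer or in later ones. Our main result is the following.

\begin{theorem}
Let a design be resonant at $E_r$, and let $\Delta>0$. There are constants $w_0,c>0$ and a growth rule, with corrections at most $\Delta$ in magnitude, such that the following holds. For every sequence of well and barrier errors of magnitude at most $w_0$, and every $N\ge2$,
\begin{equation}
\tau_N(E)\ge c\quad\mbox{for}\quad|E-E_r|\le\frac{c}{\ln N},
\qquad\qquad\kappa_N\ge\frac{c}{\ln N}.
\end{equation}
\end{theorem}

The errors need not be random, and the rule does not need to know the final length. For the converse, let ${\cal F}_j$ denote the information contained in the design and the first $j$ cells. Angular brackets denote averages.

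\begin{theorem}
Suppose that, for some $w>0$ and all $j$, the variance of $d_j$ conditional on ${\cal F}_{j-1}$ is at least $w^2$. Then $\langle\kappa_N\rangle\le C/\ln N$ for $N\ge2$. The constant depends on $w$, but not on the design or the growth rule.
\end{theorem}

In the roughness model of Ref.~\cite{DSD}, a well of nominal thickness $d^0_j$ has an error $Wd^0_j\epsilon_j$, where the $\epsilon_j$ are independent and uniform on $[-\frac12,\frac12]$. For fixed small $W>0$ both theorems apply. The largest attainable mean conductance is then of exact order $1/\ln N$.

\subsection{Transmission through a single block}

We first show that a block of cells, slightly retuned, acts near $E_r$ as a pure delay together with a weak reflection whose amplitude we may choose. Let
\[
S_j=T^0_{2j}(E_r),\qquad
\sigma_z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
U(u)=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.
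\]

\begin{lemma}
Let the design be resonant, and let $\epsilon,\Delta>0$. There are an integer $L$, constants $\rho,w_0>0$ and numbers $0<\rho_n\le\epsilon$ with the following property. Divide the SL into blocks of $2L$ cells. Given a complex number $u_n$ with $|u_n|\le\rho_n$, one can choose corrections of magnitude at most $\Delta$ in the $n$th block so that, for all errors of magnitude at most $w_0$, its transfer matrix at $E=E_r+\rho s/L$ is $S_{nL}M_n(s)S_{(n-1)L}^{-1}$, where
\begin{equation}
\Big\|M_n(s)-I-\frac i2\rho_ns\,\sigma_z-U(u_n)\Big\|\le\epsilon\rho_n
\quad\mbox{for complex }|s|\le1.
\label{block}
\end{equation}
\end{lemma}

{\em Proof.} The constants in this proof do not depend on $L$ or $\rho$. We call two consecutive cells a unit. Let $Q_j(E,{\bf x})$ be the transfer matrix of the $j$th unit when its nominal thicknesses are displaced by ${\bf x}$.

Consider the logarithmic derivatives of $Q_j(E_r,{\bf x})$ with respect to the first three thicknesses, which are those of a well, a barrier of thickness $b$ and a second well. Up to a common conjugation they are
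\[
X_A,\qquad X_B,\qquad e^{-bX_B}X_Ae^{bX_B}.
\]
In a real eigenbasis of $X_B$, the off-diagonal entries $p,q$ of $X_A$ are both nonzero, since $X_A$ has no real eigenvalue. Those of the third matrix are $pe^{-2\eta b}$ and $qe^{2\eta b}$. The three matrices are therefore linearly independent, uniformly for $b\in[\ell,\ell']$. Since the $S_j$ are bounded, the inverse function theorem gives, for every $g\in SU(1,1)$ close enough to $I$, a correction ${\bf x}$ with
\begin{equation}
Q_j(E_r,{\bf x})=S_j\,g\,S_{j-1}^{-1},\qquad|{\bf x}|\le C\|g-I\|.
\label{steer}
\end{equation}

With this correction and errors ${\bf e}$ of magnitude at most $w_0$, Taylor expansion gives, for complex $|t|\le1$,
\begin{align}
&S_j^{-1}Q_j(E_r+t,{\bf x}+{\bf e})S_{j-1}=g\,(I+Z_j),\nonumber\\
&Z_j=tY_j+O\big(|t|\,\|g-I\|+|t|^2+w_0\big).
\label{unit}
\end{align}
Here $Y_j=\int T^0(x)^{-1}(\partial_EX)\,T^0(x)\,dx$, the integral runs over the unit, and $T^0(x)$ is the nominal transfer matrix at $E_r$ from the origin to $x$. In our complex variables,
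\begin{equation}
\partial_EX=\frac i2\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
Y_j=\frac i2\begin{pmatrix}\alpha_j&\beta_j\\-\bar\beta_j&-\alpha_j\end{pmatrix},
\end{equation}
with $\alpha_j=\int|\phi|^2dx$, $\beta_j=\int\bar\phi^{\,2}dx$ and $\phi=T^0_{11}+T^0_{21}$. Because $\|T^0\|^{-1}\le|\phi|\le\|T^0\|$, we have $c\le\alpha_j\le C$ and $|\beta_j|\le C$.

The terms $\beta_j$ describe backscattering off resonance, and a slow rotation makes them nearly cancel. Number the units of the block from $1$ to $L$, with $L\ge4$. For integers $1\le r\le\sqrt L$ put $\varphi=4\pi r/L$ and
\[
\beta(r)=\sum_{j=1}^L\beta_je^{-i(j-1)\varphi}.
\]
The discrete Parseval identity gives $\sum_r|\beta(r)|^2\le L\sum_j|\beta_j|^2\le CL^2$. We can thus choose $r$ with $|\beta(r)|\le CL^{3/4}$. The rotation $R=e^{i\varphi\sigma_z/2}$ satisfies $R^L=I$ and $\|R-I\|\le CL^{-1/2}$.

In Eq.~(\ref{steer}) take $g=R$ for $j<L$, and $g=e^{U(u_n)}R$ for $j=L$. Set
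\[
t=\frac{\rho s}L,\qquad w_0=\frac{\rho^2}L,\qquad
\rho_n=\frac\rho L\sum_{j=1}^L\alpha_j,
\]
so that $c\rho\le\rho_n\le C\rho$. Then $\sum_j\|Z_j\|=O(\rho)$, and multiplying the matrices (\ref{unit}), with later units on the left, we find
\begin{align}
M_n(s)&=e^{U(u_n)}\prod_{j=1}^L\big(I+R^{1-j}Z_jR^{j-1}\big)\nonumber\\
&=I+U(u_n)+\frac i2\rho_ns\,\sigma_z+O\big(\rho L^{-1/4}+\rho^2\big).
\end{align}
The corrections are $O(L^{-1/2}+\rho)$. Taking $\rho$ small and $L$ large proves the lemma, and also keeps all thicknesses in $[\ell,\ell']$. $\square$

\section{Transport through a self-correcting SL}

Each block leaves an uncontrolled remainder in Eq.~(\ref{block}), and these remainders could accumulate. We have one complex number $u_n$ per block with which to counter them over a whole range of energies.

\subsection{Transmission coefficient}

By Eq.~(\ref{norm}), it suffices to control the reflection amplitude
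\[
z_n(s)=M_n(s)\cdots M_1(s)\cdot0.
\]
We do this through an auxiliary function $\pi_n(s)$ that follows $z_n(s)$ near $s=0$ but is holomorphic at infinity. Define
\begin{equation}
k_n=\lceil4\log_2(n+1)\rceil,\qquad\lambda_n=\frac1{16k_n},\qquad
h_n(s)=\Big(\frac s{s-i/8}\Big)^4\Big(\frac s{s-i\lambda_n}\Big)^{k_n}.
\end{equation}
For a function holomorphic near $|s|=1$, let $[\,\cdot\,]_-$ and $[\,\cdot\,]_+$ be the parts of its Laurent series with negative and nonnegative powers. Starting from $\pi_0=0$, the growth rule is
\begin{equation}
u_n=-i\rho_n\lim_{s\to\infty}s\,\pi_{n-1}(s),\qquad
\pi_n=h_n\Big[\frac{M_n\cdot\pi_{n-1}}{h_n}\Big]_-.
\label{rule}
\end{equation}
The number $u_n$ depends only on the design and on the blocks already grown. In the linear approximation, $h_n$ plays the role of the noise transfer function of a sigma-delta modulator.

\begin{lemma}
There is an absolute constant $\epsilon>0$ with the following property. Let $0<\rho_n\le\epsilon$, and let $u_n$ be given by Eq.~(\ref{rule}). Suppose that whenever $|u_n|\le\rho_n$, the matrix $M_n(s)$ is entire, belongs to $SU(1,1)$ for real $s$, and obeys Eq.~(\ref{block}). Then $|u_n|\le\rho_n$ for all $n$, and $|z_n(s)|\le\frac12$ for real $|s|\le\lambda_n$.
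\end{lemma}

{\em Proof.} All constants in this proof are absolute. We use two discs tangent to the real axis at the origin,
\[
D=\{|s-i/8|<1/8\},\qquad D'=\{|s-i/4|<1/4\},
\]
and let $\Omega$ be the complement of $D$ in the Riemann sphere.

{\em (i) Bounds on $h_n$.} The poles of $h_n$ lie in $D$, and $h_n(\infty)=1$. On $\Omega$ we have ${\rm Im}\,s\le4|s|^2$, so that
\[
|s-i\lambda_n|^2\ge(1-8\lambda_n)|s|^2=\Big(1-\frac1{2k_n}\Big)|s|^2.
\]
This gives the first of the following bounds, and the other two follow directly from the definition:
\begin{align}
|h_n(s)|&\le C|s|^4&&\mbox{on }\Omega,\label{h1}\\
|1/h_n(s)|&\le2&&\mbox{for }|s|=1,\label{h2}\\
|h_n(s)|&\le2^{-k_n/2}\le(n+1)^{-2}&&\mbox{for real }|s|\le\lambda_n.\label{h3}
\end{align}

We shall prove by induction that $\pi_n$ is holomorphic near $\Omega$, vanishes at infinity, and satisfies $|\pi_n|\le\sqrt\epsilon$ on $\Omega$. Assume this for all indices below $n$. Cauchy's estimate then gives $|u_n|\le\rho_n\sqrt\epsilon$, so Eq.~(\ref{block}) holds.

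{\em (ii) The one-step defect.} For $|s|\le1$ and $|z|\le1$, Eq.~(\ref{block}) implies
\[
M_n(s)\cdot z=(1+i\rho_ns)z+u_n-\bar u_nz^2+O(\epsilon\rho_n).
\]
Put $\Phi_n=M_n\cdot\pi_{n-1}$. Since $|\pi_{n-1}|^2\le\epsilon$, on $\Omega\cap\{|s|\le1\}$ we have
\[
\Phi_n=\Psi_n+O(\epsilon\rho_n),\qquad\Psi_n=(1+i\rho_ns)\pi_{n-1}+u_n.
\]
The choice of $u_n$ makes $\Psi_n$ vanish at infinity, so that $[\Psi_n/h_n]_+=0$. By Eq.~(\ref{h2}), the function $G_n=[\Phi_n/h_n]_+$ therefore satisfies $|G_n|\le C\epsilon\rho_n$ for $|s|\le\frac12$.

Equation (\ref{rule}) defines $\pi_n$ for $|s|>\frac14$, with $\pi_n(\infty)=0$. The identity $\pi_n=\Phi_n-h_nG_n$ continues it holomorphically to a neighbourhood of $\Omega$, and gives
\begin{equation}
|\pi_n-M_n\cdot\pi_{n-1}|\le C\epsilon\rho_n|h_n|\qquad
\mbox{on }\Omega\cap\{|s|\le\tfrac12\}.
\label{defect}
\end{equation}
For small $\epsilon$, both $\pi_n$ and $\Phi_n$ have modulus at most $\frac12$ on this set. The same estimate thus holds for their hyperbolic distance.

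{\em (iii) Contraction.} Let $s=x+iy$ with $|s|\le\frac12$ and $y\ge0$. Cauchy's estimate, applied to the remainder in Eq.~(\ref{block}), gives
\[
M_n(s)M_n(x)^{-1}=I-\tfrac12\rho_ny\,\sigma_z+O(\epsilon\rho_ny).
\]
This matrix sends a point $z$ of the unit disc to $(1-\rho_ny)z+O(\epsilon\rho_ny)$, while $M_n(x)$ preserves the disc. Hence $M_n(s)$ maps the unit disc into the disc of radius $1-\rho_ny/2$. By the Schwarz--Pick lemma, it multiplies hyperbolic distances by at most that factor. In particular, $z_n$ is holomorphic near $\overline{D'}$.

Let $\delta_n(s)$ be the hyperbolic distance between $z_n(s)$ and $\pi_n(s)$. Then $\delta_0=0$, and Eq.~(\ref{defect}) gives
\begin{equation}
\delta_n\le(1-\rho_ny/2)\,\delta_{n-1}+C\epsilon\rho_n|h_n|
\qquad(s\in\Omega,\ |s|\le\tfrac12,\ y\ge0).
\label{rec}
\end{equation}
The same inequality holds at every earlier index. On $\overline{D'}$ we have $y\ge2|s|^2$. Iterating Eq.~(\ref{rec}) and using Eq.~(\ref{h1}), we obtain
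\begin{equation}
|z_n-\pi_n|\le\delta_n\le C\epsilon|s|^2\qquad\mbox{on }\overline{D'}\setminus D,
\label{close}
\end{equation}
with a constant independent of $n$.

{\em (iv) Closing the induction.} The function $z_n$ is holomorphic inside $D$, whereas $\pi_n$ is holomorphic outside it and vanishes at infinity. For $s\notin D'$, $s\ne0$, it follows that
\[
\pi_n(s)=\frac1{2\pi i}\oint_{\partial D}\frac{\pi_n(s')-z_n(s')}{s-s'}\,ds'.
\]
On $\partial D$ we have $|s'-i/4|^2=\frac1{16}-|s'|^2$, and therefore
\[
|s-s'|\ge\tfrac14-|s'-i/4|\ge2|s'|^2.
\]
With Eq.~(\ref{close}), this yields $|\pi_n|\le C\epsilon$ outside $D'$, the point $s=0$ being included by continuity.

Equation (\ref{close}) now gives $|z_n|\le C\epsilon$ on $\partial D'$, and the maximum principle extends this bound to $D'$. A last use of Eq.~(\ref{close}) gives $|\pi_n|\le C\epsilon$ on $D'\setminus D$. Thus $|\pi_n|\le C\epsilon\le\sqrt\epsilon$ on all of $\Omega$ if $\epsilon$ is small enough, which completes the induction.

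{\em (v) Real energies.} Let $s$ be real with $|s|\le\lambda_n$. Then $|s|\le\lambda_j$ for all $j\le n$, and Eqs.~(\ref{h3}) and (\ref{rec}) give
\[
\delta_n(s)\le C\epsilon\sum_{j\ge1}(j+1)^{-2}.
\]
Hence $|z_n(s)|\le C\epsilon\le\frac12$. $\square$

\medskip
{\em Proof of Theorem 1.} Apply Lemma 1 with the $\epsilon$ of Lemma 2, and choose the $u_n$ by Eq.~(\ref{rule}). The transfer matrix of the first $n$ blocks is $S_{nL}M_n\cdots M_1$. By Lemma 2 and Eq.~(\ref{norm}), its norm is at most $\sqrt3K$ for real $|E-E_r|\le\rho\lambda_n/L$. An unfinished block has fewer than $2L$ cells and increases the norm by a bounded factor. Since $\lambda_n\ge c/\ln N$ for $n\le N$, Eq.~(\ref{tau}) gives the bound on $\tau_N$. The bound on $\kappa_N$ follows because the denominator in Eq.~(\ref{kappa}) is at most $1$. $\square$

\medskip
Theorem 1 also holds for narrow-gap SLs described by the two-band model. In real form, that model has
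\[
X=\frac1{\hbar v}\begin{pmatrix}0&E-E_v\\E_c-E&0\end{pmatrix},
\]
where $E_c$ and $E_v$ are the band edges of the layer and $v$ is the Kane velocity. For energies in the conduction band of A and in the gap of B, the eigenvalues of $X_A$ are imaginary and those of $X_B$ are real. In the complex variables $\partial_EX=i\sigma_z/\hbar v$, which again gives $c\le\alpha_j\le C$ and $|\beta_j|\le C$. Apart from analyticity and Eq.~(\ref{tau}), which persist, the proof used nothing else.

\subsection{Finite-temperature dc conductance}

We turn to the question of whether a better rule exists, and prove Theorem 2. The idea is that each error injects a fixed amount of information into the reflection amplitude. Analyticity allows this information to be hidden only from a small set of energies.

For ${\rm Im}\,E>0$ and $0\le j\le N$, consider the point just after the $j$th cell. Let $\omega_j^+$ be the value there of $P/F$ for the solution decaying in the right lead. Let $\omega_j^-$ be the value of $-P/F$ for the solution decaying in the left lead. These Weyl functions have positive imaginary part, extend continuously to $J$, and satisfy $\omega_N^+=\omega_0^-=i\nu$. Thus
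\[
\zeta_j^\pm=\frac{\omega_j^\pm-i}{\omega_j^\pm+i}
\]
are holomorphic functions with values in the unit disc.

For $E\in J$ we have $\zeta_j^+=\Theta_j(\zeta_0^+)$, where $\Theta_j$ is an automorphism of the disc determined by $T_j$. The usual Weyl-function formula for the transmission reads
\begin{equation}
\tau_N=\frac{4\,{\rm Im}\,\omega_j^+\,{\rm Im}\,\omega_j^-}{|\omega_j^++\omega_j^-|^2}
=\frac{(1-|\zeta_j^+|^2)(1-|\zeta_j^-|^2)}{|1-\zeta_j^+\zeta_j^-|^2}.
\label{weyl}
\end{equation}
By Eq.~(\ref{norm}), $1-|\zeta_j^-|^2$ is comparable to $\|T_j\|^{-2}$, and $1-|\zeta_0^+|^2$ is comparable to $\|T_N\|^{-2}$.

{\em A probe energy.} At $E_*=i\Gamma$ with $\Gamma$ large, $\zeta_{j-1}^+$ essentially reveals $d_j$. To see this, define for each material the decay constant $k$, with positive real part, and the admittance $\mu$:
\[
k_A^2=-m_AE_*,\qquad k_B^2=m_B(V-E_*),\qquad\mu_{A,B}=k_{A,B}/m_{A,B}.
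\]
Their arguments tend to $-\pi/4$ as $\Gamma\to\infty$. Crossing a layer of thickness $d$ from right to left multiplies $(\mu+P/F)/(\mu-P/F)$ by $e^{-2kd}$.

At the right edge of the $j$th barrier this ratio is bounded, because ${\rm Im}\,\omega_j^+>0$. At the left edge we therefore have $P/F=-\mu_B[1+O(e^{-c\sqrt\Gamma})]$. The corresponding ratio for the well starts at
\[
\frac{\mu_A-\mu_B}{\mu_A+\mu_B}+O(e^{-c\sqrt\Gamma}).
\]
The first term has modulus at least $c/\Gamma$, since ${\rm Re}(\mu_A^2-\mu_B^2)=-V/m_B$, and so it dominates the second. After crossing the well, $\omega_{j-1}^+=-\mu_A[1+o(1)]$, and to first order in the small ratio
\begin{equation}
\zeta_{j-1}^+(E_*)=\zeta_0^-(E_*)+\Lambda\,e^{-2k_Ad_j}(1+\theta_j).
\label{probe}
\end{equation}
Here $\Lambda\ne0$ does not depend on the thicknesses, and $\theta_j\to0$ as $\Gamma\to\infty$, uniformly in them. We fix $\Gamma$ so large that $|\theta_j|\le\frac12$, that $e^{2w\,{\rm Re}\,k_A}\ge4$, and that $|\zeta_j^+(E_*)|\le1-c$ for all $j$.

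We shall use the two-constants theorem \cite{Ransford} in the following form. Let $v(E)\le1$ be the squared norm of a Hilbert-space-valued function that is holomorphic for ${\rm Im}\,E>0$ and continuous up to $J$. Then $\ln v$ is subharmonic and nonpositive, and the Poisson kernel at $E_*$ is bounded below on $J$. Hence
\begin{equation}
\int_J\ln v(E)\,dE\ge C\ln v(E_*).
\label{two}
\end{equation}

\begin{lemma}
Under the hypothesis of Theorem 2, for every $n\ge1$ and $0<\lambda<1$, the set of $E\in J$ with $1+\langle\ln\|T_n(E)\|\rangle\le\lambda n$ has measure at most $C/\ln(1/\lambda)$.
\end{lemma}

{\em Proof.} Consider the sample formed by the first $n$ cells, and put
\[
{\cal D}_j=\langle\zeta_{j-1}^+|{\cal F}_j\rangle-\langle\zeta_{j-1}^+|{\cal F}_{j-1}\rangle,
\qquad v(E)=\frac1n\sum_{j=1}^n\langle|{\cal D}_j(E)|^2\rangle\le1.
\]

We first bound $v(E_*)$ from below. Given ${\cal F}_{j-1}$, take two independent copies of the $j$th cell. The mean square difference of their well thicknesses is at least $2w^2$, so these differ by at least $w$ with probability at least $(w/\ell')^2$. When they do, Eq.~(\ref{probe}) shows that the two values of $\langle\zeta_{j-1}^+(E_*)|{\cal F}_j\rangle$ differ by at least $\frac12|\Lambda|e^{-2\ell'{\rm Re}\,k_A}$. Hence $v(E_*)\ge c$.

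Next let $E\in J$. On the unit circle, with normalized arc length $d\xi$, consider the probability densities
\[
p(\xi)=\frac{1-|\zeta_0^+|^2}{|\xi-\zeta_0^+|^2}\le C\|T_n\|^2,
\qquad p_j=\langle p|{\cal F}_j\rangle.
\]
Poisson's formula gives $\zeta_{j-1}^+=\int\Theta_{j-1}\,p\,d\xi$. Since $\Theta_{j-1}$ is determined by ${\cal F}_{j-1}$,
\[
{\cal D}_j=\int\Theta_{j-1}\,(p_j-p_{j-1})\,d\xi.
\]
As $|\Theta_{j-1}|=1$ on the circle, Pinsker's inequality yields
\[
|{\cal D}_j|^2\le\Big(\int|p_j-p_{j-1}|\,d\xi\Big)^2\le2\int p_j\ln\frac{p_j}{p_{j-1}}\,d\xi.
\]
Because $\langle p_j|{\cal F}_{j-1}\rangle=p_{j-1}$, the average of the last integral is $H_j-H_{j-1}$, where $H_j=\langle\int p_j\ln p_j\,d\xi\rangle\ge0$. Summing over $j$, we get
\[
n\,v(E)\le2H_n\le C\big(1+\langle\ln\|T_n(E)\|\rangle\big).
\]
Thus $v\le C\lambda$ on the set in question, and Eq.~(\ref{two}) proves the lemma for small $\lambda$. For the remaining values of $\lambda$ it is trivial. $\square$

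\medskip
Lemma 3 concerns the mean of a logarithm. A rule might still do well on a random set of energies, and the next argument excludes this.

\medskip
{\em Proof of Theorem 2.} We may assume that $N$ is large. Define the decreasing random sets
\[
J_j=\{E\in J:\ \|T_i(E)\|\le N\mbox{ for all }i\le j\}.
\]
Energies outside $J_N$ contribute little. Indeed, Eq.~(\ref{weyl}) gives
\[
\tau_N\|T_j\|^2\le C\,\frac{1-|\zeta_j^+\zeta_j^-|^2}{|1-\zeta_j^+\zeta_j^-|^2}
=C\,{\rm Re}\,\frac{1+\zeta_j^+\zeta_j^-}{1-\zeta_j^+\zeta_j^-}.
\]
The right side is a positive harmonic function for ${\rm Im}\,E>0$ and is at most $C$ at $E_*$. Its integral over $J$ is therefore at most $C$, and
\begin{equation}
\int_{J\setminus J_N}\tau_N\,dE\le\frac1{N^2}\sum_{j=1}^N\int_J\tau_N\|T_j\|^2dE\le\frac CN.
\label{outside}
\end{equation}

To estimate the measure $|J_N|$, let $n=\lfloor\sqrt N\rfloor$. The sets $J_j\setminus J_{j+n}$ with $j=0,n,\dots,(n-1)n$ are disjoint. For one nonrandom $j$ among these,
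\[
\langle|J_j\setminus J_{j+n}|\rangle\le|J|/n.
\]
For $E\in J_j$, let $q(E)$ be the probability, given ${\cal F}_j$, that $E\notin J_{j+n}$. By Markov's inequality, the part of $J_j$ where $q>n^{-1/2}$ has mean measure at most $|J|n^{-1/2}$.

On the rest of $J_j$, the quantity $\ln\|T_{j+n}T_j^{-1}\|$ is at most $2\ln N$ if $E\in J_{j+n}$, and at most $Cn$ in any case. Its conditional mean is thus at most $C\sqrt n$. Given ${\cal F}_j$, the cells $j+1,\dots,j+n$ satisfy the hypothesis of Lemma 3. Applying that lemma with $\lambda=Cn^{-1/2}$ shows that this part of $J_j$ has measure at most $C/\ln N$. Since $J_N\subset J_j$, we conclude with Eq.~(\ref{outside}) that
\begin{equation}
\Big\langle\int_J\tau_N\,dE\Big\rangle\le\frac C{\ln N}.
\end{equation}

It remains to bound the denominator in Eq.~(\ref{kappa}). On $J$ the number $\zeta_0^-$ is real, and Eq.~(\ref{weyl}) gives $1-\tau_N\ge|\zeta_0^+-\zeta_0^-|^2/4$. By Eq.~(\ref{probe}), the right side is at least $c$ at $E_*$. Equation (\ref{two}) and Jensen's inequality then give
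\begin{equation}
\int_J(1-\tau_N)\,dE\ge c
\label{denominator}
\end{equation}
for every sample. This proves the theorem. $\square$

\subsection{Comparison with uncorrected SLs}

Finally, we check that the improvement could not have been obtained by a better design alone. Take any design, no corrections, and the well errors $Wd_j^0\epsilon_j$ of Ref.~\cite{DSD}, with $W\le1$. We claim that
\begin{equation}
\langle\kappa_N\rangle\le Ce^{-cW^2N},
\label{open}
\end{equation}
with constants independent of the design. The argument is the spectral-gap method of Shubin, Vakilian and Wolff \cite{SVW}.

Fix $E\in J$ and use the plane-wave basis of material A. Let $SU(1,1)$ act unitarily on $L^2$ of the circle by
\[
({\cal U}_g\psi)(\xi)=|(g^{-1})'(\xi)|^{1/2}\,\psi(g^{-1}\cdot\xi).
\]
For $g=T_N$ and $z=g\cdot0$ we have $\tau_N=1-|z|^2$, and
\[
(1,{\cal U}_g1)=\sqrt{1-|z|^2}\int\frac{d\xi}{|1-\bar z\xi|}\ge\sqrt{\tau_N}\ge\tau_N.
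\]
A well rotates the circle by $2\gamma d_j$. Its averaged operator ${\cal P}_j$ is diagonal in the Fourier basis, fixes the constants, and has norm at most $1-cW^2$ on their orthogonal complement. The operator ${\cal B}_j$ of a barrier satisfies $\|({\cal B}_j1)^\perp\|\ge c$, where $\perp$ denotes projection on that complement, because a barrier is never transparent on $J$.

For a unit vector $\psi$, put $\chi={\cal B}_j{\cal P}_j\psi$. Then $\|\chi^\perp\|+2\|\psi^\perp\|\ge c$, and so
\[
\|{\cal P}_{j+1}\chi\|^2\le1-cW^2\big(\|\psi^\perp\|^2+\|\chi^\perp\|^2\big)\le1-cW^2.
\]
By independence, $\langle\tau_N\rangle\le(1-cW^2)^{\lfloor N/2\rfloor}$. Together with Eq.~(\ref{denominator}), this proves Eq.~(\ref{open}).

\section{Conclusions}

We have determined how the best attainable dc conductance of a rough SL depends on its length. With independent thickness errors of fixed small size, every prescribed design has an exponentially small conductance. Small corrections made during growth raise it to order $1/\ln N$ for any resonant design, including every dimer SL of the type introduced in Ref.~\cite{DSD}. No rule of this kind, with any design, improves on that order. The corrected rough SL also transmits in a window that is asymptotically much wider than that of the flawless random dimer SL.

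Theorem 1 allows arbitrary errors below $w_0$. Rounding each thickness to a whole number of monolayers therefore counts as one more error, provided a monolayer is thin enough. The rule does require the thicknesses of the finished layers. If they are known only to within $w'$, it can be run on the measured values, as long as the measured errors are below $w_0$. The lattice with those values has bounded partial products in the window, so the transfer matrix of the true lattice has norm at most $Ce^{CNw'}$. The theorem then remains valid for $N\le1/w'$.

We have not optimized the constants, and we do not claim that $w_0$ reaches the value $W=0.05$ simulated in Ref.~\cite{DSD}. The upper bound has been proved only for the one-band model. As in that work, roughness here means a fluctuation of layer thickness, so lateral islands and phonon scattering lie outside the model. The next steps toward a device are to find the largest tolerable error for GaAs-Ga$_{1-x}$Al$_x$As parameters and the length at which the logarithmic law sets in.

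\end{document}
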